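\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{times}

\def \RR {\mathbb R}
\def \EE {\mathbb E}
\def \PP {\mathbb P}
\def \FF {\mathbb F}
\def \eps {\varepsilon}
\def \vphi {\varphi}
\def \cF {\mathcal F}
\def \HS {\mathrm{HS}}
\def \op {\mathrm{op}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{A Berry-Esseen theorem for convex bodies\\ with explicit coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X=(X_1,\ldots,X_n)$ be an isotropic random vector, uniform in a convex body or, more generally, log-concave. Let $\sum_j a_j^2=1$. We prove that for most choices of signs,
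\[
\sup_{y \in \RR} \Big| \PP\Big( \sum_{j=1}^n \pm a_j X_j \leq y \Big) - \frac{1}{\sqrt{2\pi}} \int_{-\infty}^y e^{-t^2/2} dt \Big| \leq C \max_j a_j^2 ,
\]
where $C$ is a universal constant. No symmetry of $X$ is assumed, and the signs need only be $6$-wise independent. This yields an explicit list of at most $8n^3$ directions, the same for all convex bodies in $\RR^n$, most of which give the optimal rate $C/n$ in the central limit theorem. For every body, at most $Cn/\eps^2$ members of the list give an error larger than $\eps$. The length of the list is optimal: the least worst-case root mean square error of a list of $N$ directions has the order of $N^{-1/3} + 1/n$.
\end{abstract}

\section{Introduction}
\label{sec1}

Klartag and Sodin \cite{KS} found that the rate $1/\sqrt{n}$ of the Berry-Esseen theorem improves when the coefficients of the sum are well chosen. For independent, standardized summands with bounded fourth moments, the sum $\sum_j \theta_j X_j$ is within $C/n$ of the Gaussian law for most unit vectors $\theta$. For identically distributed summands they also wrote down one vector $\theta$ that works for all distributions at once. In this paper we obtain explicit, universal coefficients when independence is replaced by convexity.

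A random vector $X$ in $\RR^n$ is \emph{log-concave} if its density is $e^{-\psi}$ with $\psi: \RR^n \to \RR \cup \{+\infty\}$ convex. The uniform distribution on a convex body is an example. It is \emph{isotropic} if it has mean zero and identity covariance. For $\theta$ in the unit sphere $S^{n-1}$ put
\[ \Delta(\theta) = \sup_{y \in \RR} \left| \PP( \ip{X}{\theta} \leq y) - \Phi(y) \right|, \]
where $\Phi$ is the standard Gaussian distribution function. Following the work of Sudakov \cite{S} and of Diaconis and Freedman \cite{DF}, it was asked in \cite{ABP, BV} whether $\Delta(\theta)$ is small for most $\theta$ whenever $X$ is isotropic and uniform in a convex body. Klartag \cite{K07} proved this. The theorem of Bobkov, Chistyakov and G\"otze \cite{BCG}, combined with Letwin's inequality for quadratic forms \cite{L}, gives the rate $(\log n)/n$ for symmetric $X$. Recently Klartag \cite{K26} obtained the optimal bound
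\begin{equation}
\int_{S^{n-1}} \Delta(\theta)^2 \, d\sigma_{n-1}(\theta) \leq \frac{C}{n^2}
\label{eq_klartag}
\end{equation}
for all isotropic, log-concave $X$, where $\sigma_{n-1}$ is the uniform probability measure. See also Hu \cite{Hu} for the averaged marginal.

These results do not exhibit a good direction. Specific directions were known for bodies with symmetries \cite{K09, MM}. In particular, Klartag \cite{K09} showed that $\Delta(\theta) \leq C \sum_j \theta_j^4$ if the law of $X$ is invariant under all changes of sign of the coordinates. Without symmetry no single direction can be universal, since every direction is an axis of some cube. Random signs as coefficients were studied by Bobkov \cite{B} for uncorrelated variables, with slower rates.

We show that the symmetry assumption can be traded for a very small amount of randomness. Random signs $s_1,\ldots,s_n$ are called \emph{$6$-wise independent} if any six or fewer of them are independent and uniform on $\{-1,1\}$.

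\begin{theorem}
Let $X$ be an isotropic, log-concave random vector in $\RR^n$ and let $a \in S^{n-1}$. Let $s_1,\ldots,s_n$ be $6$-wise independent signs, and set $\Theta = (s_1 a_1, \ldots, s_n a_n)$. Then
\[ \sqrt{ \EE \, \Delta(\Theta)^2 } \leq C \max_{1 \leq j \leq n} a_j^2, \]
where $C > 0$ is a universal constant.
\label{thm_main}
\end{theorem}

For independent summands with bounded third moments, the classical theorem gives $\Delta(a) \leq C \max_j |a_j|$. Theorem \ref{thm_main} gives the square of this bound, for most signs, in every convex body and every orthonormal basis. For $a_j = 1/\sqrt{n}$ the rate is $C/n$, and averaging over the choice of the basis recovers (\ref{eq_klartag}).

Signs that are $6$-wise independent can be read off a BCH code, as in Alon, Babai and Itai \cite{ABI}. Choose $m$ with $n < 2^m \leq 2n$, and fix distinct non-zero elements $x_1,\ldots,x_n$ of the field $\FF$ with $2^m$ elements. Write $\mathrm{Tr}: \FF \to \{0,1\}$ for the field trace. For $b = (b_1,b_2,b_3) \in \FF^3$ define $\theta^b \in S^{n-1}$ by
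\begin{equation}
\theta^b_j = \frac{1}{\sqrt{n}} \, (-1)^{\mathrm{Tr}(b_1 x_j + b_2 x_j^3 + b_3 x_j^5)} \qquad (j = 1,\ldots,n).
\label{eq_list}
\end{equation}
This list has between $n^3$ and $8n^3$ members.

\begin{corollary}
For every isotropic, log-concave random vector $X$ in $\RR^n$,
\[ \sum_{b \in \FF^3} \Delta(\theta^b)^2 \leq C n. \]
Hence at most $Cn/\eps^2$ of the vectors (\ref{eq_list}) satisfy $\Delta(\theta^b) \geq \eps$, for any $\eps > 0$, and at least $99\%$ of them satisfy $\Delta(\theta^b) \leq C'/n$. Here $C, C' > 0$ are universal constants.
\label{cor_list}
\end{corollary}

For the cube, the $n$ axes alone contribute $cn$ to such a sum of squares. Thus the $n^3$ directions (\ref{eq_list}) together are no more non-Gaussian than one orthonormal basis can be. Our second theorem says that a shorter list does not suffice, however it is chosen.

\begin{theorem}
Let $N \geq 2$ and $\theta_1,\ldots,\theta_N \in S^{n-1}$, with repetitions allowed.
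\begin{enumerate}
\item[(i)] There is an isotropic random vector, uniform in a rotated cube, for which
\[ \Big( \frac1N \sum_{i=1}^N \Delta(\theta_i)^2 \Big)^{1/2} \geq c \Big( N^{-1/3} + \frac1n \Big). \]
\item[(ii)] There is an isotropic, log-concave random vector for which at least $cN$ of the indices $i$ satisfy $\Delta(\theta_i) \geq c N^{-1/3} / \log N$.
\end{enumerate}
Here $c > 0$ is a universal constant.
\label{thm_lower}
\end{theorem}

The bound in (i) is attained, up to a constant, by the list (\ref{eq_list}) built on the first $\min \{n, \lfloor N^{1/3}/2 \rfloor \}$ coordinates, when $N \geq 8$. Part (ii) shows that the lower bound is not caused by a few exceptional directions. We do not know whether its logarithm is needed. There are $5$-wise independent signs on a uniform space of $O(n^2)$ points \cite{ABI}, so the number $6$ in Theorem \ref{thm_main} cannot be lowered.

\medskip
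The proofs in \cite{BCG, K26} use averages of non-polynomial functions over the sphere, which limited independence does not determine. We show instead that $\Delta(\theta)$ is dominated, at \emph{every} point of the sphere, by the norms of a few polynomials in $\theta$ of degree at most five. Section \ref{sec2} estimates such polynomials. In Section \ref{sec3} we condition $X$ on a noisy observation of itself, and show that the resulting Gaussian mixture is close to the standard Gaussian law. There we use the construction of Stein kernels from a Poincar\'e inequality, due to Courtade, Fathi and Pananjady \cite{CFP} and iterated by Fathi \cite{F}. In Section \ref{sec4} the noise is removed with Eldan's stochastic localization \cite{E}, which was applied to central limit theorems by Eldan, Mikulincer and Zhai \cite{EMZ}. Section \ref{sec5} contains the proofs of Corollary \ref{cor_list} and Theorem \ref{thm_lower}.

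One deep result is used. It is the Kannan-Lov\'asz-Simonovits conjecture, whose proof is given by Bizeul, Klartag and Lehec \cite{BKL} (see also \cite{BK}): for every isotropic, log-concave $X$ and every locally Lipschitz function $f$,
\begin{equation}
\Var f(X) \leq C \, \EE |\nabla f(X)|^2.
\label{eq_kls}
\end{equation}

Positive universal constants are denoted by $c, C, c_0, c_1$; the unnumbered ones may differ between occurrences, and $O(x)$ is a quantity of modulus at most $Cx$. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_{\HS}$ and $\|\cdot\|_{\op}$ for the Hilbert-Schmidt and operator norms, and $\preceq$ for the usual order on symmetric matrices.

\section{Polynomials in the signs}
\label{sec2}

Until the end of Section \ref{sec4}, the vectors $X$, $a$ and $\Theta$ are those of Theorem \ref{thm_main}. Set
\[ \rho = \max_j |a_j|, \qquad D = \mathrm{diag}(a_1^2,\ldots,a_n^2), \qquad \| f \|_{\Theta} = \sqrt{\EE f(\Theta)^2}. \]
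Note that $|\Theta| = 1$ and $\|D\|_{\HS} \leq \rho \leq 1$. Let $G$ be a centered Gaussian vector with covariance $D$. A $k$-tensor is an array $T = (T_{i_1 \ldots i_k})$, not necessarily symmetric. We put
\[ T(x) = \sum T_{i_1 \ldots i_k} x_{i_1} \cdots x_{i_k}, \qquad \nn{T}^2 = \sum a_{i_1}^2 T_{i_1 \ldots i_k}^2. \]
Only the first index carries a weight. In particular $\nn{T} \leq \max_i \| T(e_i, \cdot, \ldots, \cdot) \|_{\HS}$.

\begin{lemma}
For a $k$-tensor $T$,
\[ \| T \|_{\Theta} \leq C \rho^2 \nn{T} + \begin{cases} \rho \, | \EE \nabla T(G) | & k = 3, \\ | \EE T(G) | & k = 4, \\ 0 & k = 5. \end{cases} \]
\label{lem_sieve}
\end{lemma}

\begin{proof}
Let $\ell$ stand for the last $k-3$ indices, and define a $(k-2)$-tensor by
\[ T'_{j \ell} = \sum_i a_i^2 \left( T_{iij\ell} + T_{iji\ell} + T_{jii\ell} \right). \]
Since $\sum_i a_i^2 = 1$, the Cauchy-Schwarz inequality gives
\begin{equation}
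\nn{T'} \leq 3 \rho \nn{T}.
\label{eq_contr}
\end{equation}
We claim that
\begin{equation}
\EE \left( T(\Theta) - T'(\Theta) \right)^2 \leq 6 \rho^4 \nn{T}^2.
\label{eq_wick}
\end{equation}
For $k=3$ we use $\Theta_i^2 = a_i^2$ to write
\[ T(\Theta) - T'(\Theta) = \sum_{i,j,l \text{ distinct}} T_{ijl} \Theta_i \Theta_j \Theta_l - 2 \sum_j T_{jjj} a_j^2 \Theta_j. \]
The products of at most three distinct signs are orthonormal, by $6$-wise independence. So the second moment is at most $6 \sum a_i^2 a_j^2 a_l^2 T_{ijl}^2$, and (\ref{eq_wick}) follows. For $k = 4,5$ let $T_\ell$ be the $3$-tensor obtained by fixing $\ell$, and let $\Theta^\ell$ be the corresponding product of coordinates. Then $T(\Theta) - T'(\Theta) = \sum_\ell \Theta^\ell ( T_\ell(\Theta) - T_\ell'(\Theta))$, and $\sum_\ell (\Theta^\ell)^2 = 1$. The Cauchy-Schwarz inequality reduces (\ref{eq_wick}) to the case $k=3$.

It remains to bound $\|T'\|_\Theta$. If $k=3$, then $T'$ is the vector $\EE \nabla T(G)$, and $\| T' \|_\Theta = \nn{T'} \leq \rho |T'|$. This proves the first case. With (\ref{eq_contr}) it also shows that $\|T\|_\Theta \leq C \rho \nn{T}$ for every $3$-tensor. If $k=5$, we apply this last bound to $T'$ and use (\ref{eq_contr}) again. If $k=4$, then $T'$ is a matrix with $\tr(DT') = \EE T(G)$, and
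\[ T'(\Theta) - \tr(DT') = \sum_{i \neq j} T'_{ij} \Theta_i \Theta_j \]
has $L^2$-norm at most $\sqrt{2} \rho \nn{T'} \leq C \rho^2 \nn{T}$.
\end{proof}

The second terms in Lemma \ref{lem_sieve} depend only on the polynomial $T(x)$, and not on the tensor that represents it.

\begin{lemma}
Let $\Gamma_{ij} = \Gamma_{ji}$ be vectors in a real Hilbert space. Assume that $\| \sum_{i,j} M_{ij} \Gamma_{ij} \| \leq \|M\|_{\HS}$ for every matrix $M$, and that $\sum_j \| \Gamma_{ij} \|^2 \leq 1$ for every $i$. Then the polynomial $q(x) = \| \sum_{i,j} x_i x_j \Gamma_{ij} \|^2$ satisfies $\| q \|_\Theta \leq C \rho^2$.
\label{lem_quartic}
\end{lemma}

\begin{proof}
Represent $q$ by the tensor $q_{ijkl} = \ip{\Gamma_{ij}}{\Gamma_{kl}}$. By duality, the first assumption gives $\sum_{k,l} q_{ijkl}^2 \leq \|\Gamma_{ij}\|^2$. Hence $\nn{q} \leq 1$. Moreover,
\[ \EE q(G) = \Big\| \sum_i a_i^2 \Gamma_{ii} \Big\|^2 + 2 \sum_{i,j} a_i^2 a_j^2 \|\Gamma_{ij}\|^2 \leq 3 \rho^2. \]
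Apply Lemma \ref{lem_sieve}.
\end{proof}

\begin{corollary}
Let $\kappa$ be a symmetric $3$-tensor with $\| \kappa(u,\cdot,\cdot) \|_{\HS} \leq 2|u|$ for all $u \in \RR^n$, and let $0 \preceq B \preceq I$. Then $p(x) = \kappa(x,x,Bx)$ and $q(x) = |\kappa(x,x,\cdot)|^2$ satisfy $\|p\|_\Theta + \|q\|_\Theta \leq C \rho^2$.
\label{cor_pq}
\end{corollary}

\begin{proof}
For $q$ use Lemma \ref{lem_quartic} with $\Gamma_{ij} = \kappa(e_i,e_j,\cdot)/2$. For $p$, the tensor $\kappa(\cdot,\cdot,B\,\cdot)$ has $\nn{\cdot}$-norm at most $2$, and for a unit vector $u$,
\[ \ip{\EE \nabla p(G)}{u} = 2 \ip{\kappa(u,\cdot,\cdot)}{DB}_{\HS} + \ip{\kappa(Bu,\cdot,\cdot)}{D}_{\HS} \leq 6 \rho. \]
Apply Lemma \ref{lem_sieve}.
\end{proof}

\section{A noisy observation}
\label{sec3}

Let $\mu$ be the law of $X$. For $t > 0$ and $w \in \RR^n$, let $\mu_{t,w}$ be the probability measure proportional to $e^{\ip{w}{x} - t|x|^2/2} d\mu(x)$. Denote its mean, covariance matrix and third central moment tensor by $m(t,w)$, $A(t,w)$ and $\kappa(t,w)$. Then $\nabla_w m = A$ and $\nabla_w A = \kappa$. By the Brascamp-Lieb inequality \cite{BL}, we have $\Var f \leq t^{-1} \int |\nabla f|^2$ under $\mu_{t,w}$. Consequently,
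\begin{equation}
0 \prec A(t,w) \preceq I/t, \qquad \| \kappa(t,w)(u,\cdot,\cdot) \|_{\HS} \leq 2 t^{-3/2} |u|.
\label{eq_tilt}
\end{equation}
For the second bound, note that the pairing of $\kappa(u,\cdot,\cdot)$ with a symmetric matrix $M$ is the covariance of $\ip{x}{u}$ and $\ip{M(x-m)}{x-m}$. Their variances are at most $|u|^2/t$ and $4 \|M\|_{\HS}^2/t^2$.

Let $W$ be the sum of $X$ and an independent standard Gaussian vector. The conditional law of $X$ given $W$ is $\mu_{1,W}$. In this section we write
\[ U = m(1,W), \qquad A = A(1,W), \qquad \tilde{A} = A - \EE A, \qquad \Sigma = \Cov(U). \]
Thus $\EE U = 0$, $\Sigma + \EE A = I$ and $\| \tilde{A} \|_{\op} \leq 1$. For a fixed $\theta \in S^{n-1}$ set
\[ \alpha = \ip{U}{\theta}, \qquad v = \ip{A\theta}{\theta}, \qquad \bar{v} = \EE v = 1 - \EE \alpha^2. \]
These are the conditional mean of $\ip{X}{\theta}$, its conditional variance, and the average of the latter.

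\begin{lemma} There are universal constants $C, c_0 > 0$ such that:
\begin{enumerate}
\item[(i)] $\Var H(U) \leq C \EE |\nabla H(U)|^2$ for every smooth function $H$,
\item[(ii)] $\Var \tr(MA) \leq C \|M\|_{\HS}^2$ for every matrix $M$,
\item[(iii)] $\bar{v} \geq 4 c_0$ for every $\theta \in S^{n-1}$.
\end{enumerate}
\label{lem_poincare}
\end{lemma}

\begin{proof}
The vector $W/\sqrt{2}$ is isotropic and log-concave, so (\ref{eq_kls}) applies to functions of $W$. By (\ref{eq_tilt}), the map $w \mapsto m(1,w)$ is $1$-Lipschitz and the function $w \mapsto \tr(M A(1,w))$ is $2\|M\|_{\HS}$-Lipschitz. This gives (i) and (ii). Finally, $1 - \bar{v} = \Var \alpha \leq C \EE |A \theta|^2 \leq C \bar{v}$, since $A^2 \preceq A$.
\end{proof}

\begin{lemma}
There is a function $R: S^{n-1} \to [0,\infty)$ with $\|R\|_\Theta \leq C \rho^2$ such that for all $\theta \in S^{n-1}$ and $\omega \in \RR$ we have $\Var v \leq R(\theta)$ and
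\begin{align}
\left| \EE e^{i \omega \alpha} - e^{-(1-\bar{v}) \omega^2/2} \right| & \leq C \left( |\omega|^3 + |\omega|^5 \right) R(\theta), \label{eq_char1} \\
\left| \EE (v - \bar{v}) e^{i \omega \alpha} \right| & \leq C \left( |\omega| + |\omega|^3 \right) R(\theta). \label{eq_char2}
\end{align}
\label{lem_R}
\end{lemma}

\begin{proof}
Consider smooth functions $H$ whose gradient has polynomial growth; recall that $U$ has moments of all orders. For a random variable $\xi \in L^2$, Lemma \ref{lem_poincare}(i) shows that $\nabla H(U) \mapsto \Cov(\xi, H(U))$ is a well-defined linear functional, of norm at most $C \|\xi\|_2$. By the Riesz representation theorem there is a random vector $L\xi$ with
\[ \Cov(\xi, H(U)) = \EE \ip{L \xi}{\nabla H(U)}, \qquad \EE |L\xi|^2 \leq C \EE \xi^2. \]
Applied to each entry of a random $k$-tensor $\xi$, this yields a random $(k+1)$-tensor $L\xi$, where the new index is placed last. We have $\EE \nn{L\xi}^2 \leq C \EE \nn{\xi}^2$. If $g$ is a polynomial or $g(x) = e^{i \omega x}$, then
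\begin{equation}
\EE \, \xi(\theta) g(\alpha) = \EE \xi(\theta) \cdot \EE g(\alpha) + \EE \, (L\xi)(\theta) g'(\alpha).
\label{eq_step}
\end{equation}
This identity holds for all $\theta \in \RR^n$, with $\alpha = \ip{U}{\theta}$.

Define $\xi_k = L^{k-1} U$ and $\eta_k = L^{k-2} \tilde{A}$ for $2 \leq k \leq 5$, and put $T_k = \EE \xi_k$ and $S_k = \EE \eta_k$. Since $\EE \nn{U}^2 \leq 1$ and $\nn{\tilde{A}} \leq 1$, all of these tensors satisfy $\EE \nn{\cdot}^2 \leq C$. Iterating (\ref{eq_step}),
\begin{align}
\EE \, \alpha g(\alpha) & = \sum_{k=2}^4 T_k(\theta) \, \EE g^{(k-1)}(\alpha) + \EE \, \xi_5(\theta) g^{(4)}(\alpha), \label{eq_exp1} \\
\EE \, \tilde{A}(\theta) g(\alpha) & = \sum_{k=3}^4 S_k(\theta) \, \EE g^{(k-2)}(\alpha) + \EE \, \eta_5(\theta) g^{(3)}(\alpha). \label{eq_exp2}
\end{align}
Here $\tilde{A}(\theta) = v - \bar{v}$. Set
\[ R(\theta) = \sum_{k=3}^4 \left( |T_k(\theta)| + |S_k(\theta)| \right) + \sqrt{\EE \xi_5(\theta)^2} + \sqrt{\EE \eta_5(\theta)^2} + \Var v. \]
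With $g(x) = e^{i\omega x}$, the identity (\ref{eq_exp2}) gives (\ref{eq_char2}). The choice $g(x) = x$ in (\ref{eq_exp1}) shows that $T_2(\theta) = 1 - \bar{v}$. Hence $\vphi(\omega) = \EE e^{i \omega \alpha}$ satisfies
\[ \left| \vphi'(\omega) + (1 - \bar{v}) \omega \vphi(\omega) \right| \leq C ( \omega^2 + \omega^4 ) R(\theta). \]
Multiplying by $e^{(1-\bar{v})\omega^2/2}$ and integrating from $0$, we obtain (\ref{eq_char1}).

We now bound $\|R\|_\Theta$. The two terms of degree five are covered by Lemma \ref{lem_sieve}, applied to each realization of $\xi_5$ and $\eta_5$. The term $\Var v$ is covered by Lemma \ref{lem_quartic}, with $\Gamma_{ij} = c \tilde{A}_{ij} \in L^2$; its assumptions follow from Lemma \ref{lem_poincare}(ii) and from $\|\tilde{A}\|_{\op} \leq 1$. Taking monomials for $g$ identifies the four remaining polynomials:
\begin{gather*}
T_3(\theta) = \tfrac12 \EE \alpha^3, \qquad T_4(\theta) = \tfrac16 \left( \EE \alpha^4 - 3 (\EE \alpha^2)^2 \right), \\
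S_3(\theta) = \EE \, \tilde{A}(\theta) \alpha, \qquad S_4(\theta) = \tfrac12 \EE \, \tilde{A}(\theta) \alpha^2.
\end{gather*}
Let $J = \ip{DU}{U}$ and $K = \tr(D \tilde{A})$. Then
\begin{align*}
\EE \nabla T_3(G) & = \tfrac32 \EE \, J U, & \EE T_4(G) & = \tfrac12 \Var J - \tr(D \Sigma D \Sigma), \\
\EE \nabla S_3(G) & = \EE \, K U + 2 \EE \, \tilde{A} D U, & \EE S_4(G) & = \tfrac12 \Cov(K,J) + \EE \ip{\tilde{A} DU}{DU}.
\end{align*}
Since $\Sigma \preceq I$, we have $\EE |DU|^2 \leq \rho^2$, and $|\EE \xi U|^2 \leq \Var \xi$ for every random variable $\xi$. By Lemma \ref{lem_poincare}, both $\Var J$ and $\Var K$ are at most $C \rho^2$. Therefore the two vectors on the left have length at most $C\rho$, and the two numbers on the right are $O(\rho^2)$. Lemma \ref{lem_sieve} completes the proof.
\end{proof}

For $y \in \RR$ denote
\[ F_y(x,z) = \Phi \left( \frac{y - x}{\sqrt{z}} \right) \qquad (x \in \RR, \ z > 0), \]
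the value at $y$ of the Gaussian distribution function with mean $x$ and variance $z$. It solves the heat equation $\partial_z F_y = \frac12 \partial_x^2 F_y$.

\begin{lemma}
For all $\theta \in S^{n-1}$ and $y \in \RR$,
\[ \left| \EE F_y(\alpha, v) - \Phi(y) \right| \leq C R(\theta). \]
\label{lem_macro}
\end{lemma}

\begin{proof}
Recall that $4c_0 \leq \bar{v} \leq 1$. We have
\[ F_y(\alpha,v) = F_y(\alpha,\bar{v}) + (v - \bar{v}) \, \partial_z F_y(\alpha,\bar{v}) + O \left( (v - \bar{v})^2 \right). \]
This is Taylor's theorem when $v \geq \bar{v}/2$. Otherwise $|v - \bar{v}| \geq 2c_0$ and all terms are bounded. The expectation of the remainder is $O(R(\theta))$. By Fourier inversion,
\begin{align*}
\left| \EE F_y(\alpha,\bar{v}) - \Phi(y) \right| & \leq \int_\RR \left| \EE e^{i\omega\alpha} - e^{-(1-\bar{v})\omega^2/2} \right| e^{-\bar{v}\omega^2/2} \frac{d\omega}{|\omega|}, \\
\left| \EE (v - \bar{v}) \, \partial_z F_y(\alpha,\bar{v}) \right| & \leq \int_\RR \left| \EE (v - \bar{v}) e^{i\omega\alpha} \right| |\omega| e^{-\bar{v}\omega^2/2} d\omega.
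\end{align*}
Both integrals are at most $C R(\theta)$, by Lemma \ref{lem_R}.
\end{proof}

\section{Removing the noise}
\label{sec4}

We have to compare the law of $Y = \ip{X}{\theta}$ with the Gaussian mixture of Lemma \ref{lem_macro}. Let $W_t = tX + B_t$, where $(B_t)$ is a standard Brownian motion in $\RR^n$ independent of $X$, and let $(\cF_t)$ be the filtration of $(W_t)$. The conditional law of $X$ given $\cF_t$ is $\mu_{t,W_t}$. Its mean $m_t$, covariance $A_t$ and third central moment $\kappa_t$ obey the equations of stochastic localization \cite{E, KL}:
\[ dm_t = A_t \, d\tilde{B}_t, \qquad dA_t = \kappa_t(\cdot,\cdot,d\tilde{B}_t) - A_t^2 \, dt, \]
where $(\tilde{B}_t)$ is an $(\cF_t)$-Brownian motion. We use only times $t \geq 1$. At time $1$ we are in the setting of Section \ref{sec3}.

Fix $\theta \in S^{n-1}$ and $y \in \RR$. Put $\alpha_t = \ip{m_t}{\theta}$, $v_t = \ip{A_t\theta}{\theta}$ and
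\[ p_t(\theta) = t^{5/2} \kappa_t(\theta,\theta,A_t\theta), \qquad q_t(\theta) = t^3 |\kappa_t(\theta,\theta,\cdot)|^2. \]
By (\ref{eq_tilt}), Corollary \ref{cor_pq} applies with $\kappa = t^{3/2} \kappa_t$ and $B = t A_t$. So for every $t$ and every realization of the process,
\begin{equation}
\|p_t\|_\Theta + \|q_t\|_\Theta \leq C \rho^2.
\label{eq_pq}
\end{equation}
Time $t$ will contribute only when $\alpha_t$ is within about $1/\sqrt{t}$ of $y$. To express this, let
\[ h_t(x) = \frac{1}{1 + t(x-y)^2}. \]
The function $h_t$ is at most $1$ and is non-increasing in $t$.

\begin{lemma}
If $r \geq 1$ and $\tau \geq r$ is a bounded stopping time, then $\EE h_r(\alpha_\tau) \leq C / \sqrt{r}$.
\label{lem_local}
\end{lemma}

\begin{proof}
Given $\cF_\tau$, the variable $Y$ has mean $\alpha_\tau$ and variance at most $1/r$. So $|Y - \alpha_\tau| \leq 2/\sqrt{r}$ with conditional probability at least $3/4$, and on this event $h_r(\alpha_\tau) \leq C h_r(Y)$. Thus $\EE h_r(\alpha_\tau) \leq C \EE h_r(Y)$. Since $Y$ is log-concave with variance one, its density is at most $1$ (see \cite[Lemma 5.5]{LV}). Hence $\EE h_r(Y) \leq \pi / \sqrt{r}$.
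\end{proof}

The derivatives of $F_y$ are large when the variance is small, so we stop the process before $t v_t$ becomes small. Let
\[ \lambda_j = c_0 \left( 1 + \frac{1}{j+2} \right) \quad (j \geq -1), \qquad I_j = [2^j, 2^{j+1}) \quad (j \geq 0). \]
The levels $\lambda_j$ decrease from $\lambda_{-1} = 2c_0$ to $c_0$. If $v_1 \leq 2c_0$, set $\tau = 1$. Otherwise, let $\tau$ be the first time $t \geq 1$ at which $t v_t \leq \lambda_j$, where $j$ is determined by $t \in I_j$. If there is no such time, then $\tau = \infty$. Let $E_j$ be the event $\{ v_1 > 2c_0, \ \tau \in I_j \}$.

\begin{lemma}
We have $\PP(v_1 \leq 2c_0) \leq C R(\theta)$ and
\[ \PP(E_j) \leq C (j+1)^8 \int_{I_j} \EE q_t(\theta)^2 \, \frac{dt}{t} \qquad (j \geq 0). \]
\label{lem_stop}
\end{lemma}

\begin{proof}
The first bound is Chebyshev's inequality, as $\EE v_1 \geq 4c_0$ and $\Var v_1 \leq R(\theta)$. For the second,
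\[ d(t v_t) = dM_t + \ip{(A_t - t A_t^2)\theta}{\theta} \, dt, \qquad dM_t = t \, \kappa_t(\theta,\theta,d\tilde{B}_t). \]
The drift is non-negative by (\ref{eq_tilt}), and the martingale $M$ has quadratic variation $q_t(\theta) \, dt/t$. On $E_j$ the process $t v_t$ is at least $\lambda_{j-1}$ at time $2^j$, and at most $\lambda_j$ at time $\tau$. Therefore
\[ \sup_{t \in I_j} |M_t - M_{2^j}| \geq \lambda_{j-1} - \lambda_j \geq \frac{c}{(j+1)^2} \qquad \text{on } E_j. \]
By the Burkholder-Davis-Gundy inequality, the fourth moment of this supremum is at most $C \EE ( \int_{I_j} q_t(\theta) \, dt/t )^2 \leq C \int_{I_j} \EE q_t(\theta)^2 \, dt/t$. Markov's inequality finishes the proof.
\end{proof}

\begin{lemma}
For all $\theta \in S^{n-1}$ and $y \in \RR$,
\[ \left| \PP(Y \leq y) - \EE F_y(\alpha_1,v_1) \right| \leq C R(\theta) + C Q(\theta), \]
where
\[ Q(\theta)^2 = \int_1^\infty \EE \left( p_t(\theta)^2 + q_t(\theta)^2 \right) \frac{dt}{t^{5/4}}. \]
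\label{lem_micro}
\end{lemma}

\begin{proof}
Write $F = F_y$, $p_t = p_t(\theta)$ and $q_t = q_t(\theta)$, and let
\[ e_t = \PP(Y \leq y \mid \cF_t) - F(\alpha_t,v_t). \]
We need to bound $\EE e_1$. The two terms of $e_t$ are the values at $y$ of two distribution functions with the same mean $\alpha_t$ and the same variance $v_t \leq 1/t$. By Cantelli's inequality, either both lie in $[0,h_t(\alpha_t)]$ or both lie in $[1 - h_t(\alpha_t),1]$. Hence
\begin{equation}
|e_t| \leq h_t(\alpha_t).
\label{eq_cantelli}
\end{equation}

The first term of $e_t$ is a bounded martingale. For the second we use It\^o's formula, with
\[ d\alpha_t = \ip{A_t\theta}{d\tilde{B}_t}, \qquad dv_t = \kappa_t(\theta,\theta,d\tilde{B}_t) - |A_t\theta|^2 dt. \]
The terms $\frac12 |A_t\theta|^2 \partial_x^2 F$ and $-|A_t\theta|^2 \partial_z F$ cancel, by the heat equation. The drift of $F(\alpha_t,v_t)$ is thus
\[ \beta_t = t^{-5/2} p_t \, \partial_x \partial_z F(\alpha_t,v_t) + \tfrac12 t^{-3} q_t \, \partial_z^2 F(\alpha_t,v_t). \]
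For $1 \leq t < \tau$ we have $c_0/t \leq v_t \leq 1/t$. In this range
\[ |\partial_x \partial_z F| \leq C t^{3/2} h_t(\alpha_t), \qquad |\partial_z^2 F| \leq C t^2 h_t(\alpha_t), \]
and so $|\beta_t| \leq C (|p_t| + q_t) h_t(\alpha_t)/t$. The stochastic integrands are bounded on $[1, \tau \wedge r]$ for each finite $r > 1$. By optional stopping and (\ref{eq_cantelli}),
\begin{align*}
|\EE e_1| & \leq \EE |e_{\tau \wedge r}| + \EE \int_1^{\tau \wedge r} |\beta_t| \, dt \\
& \leq \EE h_r(\alpha_r) + \PP(v_1 \leq 2c_0) + \sum_{j \geq 0} \EE \, h_{2^j}(\alpha_\tau) 1_{E_j} + C \int_1^\infty \EE \, (|p_t| + q_t) h_t(\alpha_t) \frac{dt}{t}.
\end{align*}
The first term tends to zero as $r \to \infty$, by Lemma \ref{lem_local}. The second is at most $CR(\theta)$. For the third, apply Lemma \ref{lem_local} to the stopping time $(\tau \vee 2^j) \wedge 2^{j+1}$, which equals $\tau$ on $E_j$. Using $h^2 \leq h$, the Cauchy-Schwarz inequality and Lemma \ref{lem_stop}, we bound the sum by
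\[ C \sum_{j \geq 0} 2^{-j/4} \sqrt{\PP(E_j)} \leq C \sum_{j \geq 0} (j+1)^4 2^{-j/8} \Big( \int_{I_j} \EE q_t^2 \, \frac{dt}{t^{5/4}} \Big)^{1/2} \leq C Q(\theta). \]
In the same way the integral is at most
\[ C \int_1^\infty \sqrt{\EE (p_t^2 + q_t^2)} \; \frac{dt}{t^{5/4}} \leq C Q(\theta). \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Lemmas \ref{lem_macro} and \ref{lem_micro} give
\begin{equation}
\Delta(\theta) \leq C \left( R(\theta) + Q(\theta) \right) \qquad \text{for every } \theta \in S^{n-1}.
\label{eq_pointwise}
\end{equation}
We have $\|R\|_\Theta \leq C\rho^2$ by Lemma \ref{lem_R}, and $\|Q\|_\Theta \leq C\rho^2$ by (\ref{eq_pq}) and Fubini's theorem.
\end{proof}

\medskip
\emph{Remark.} The right-hand side of (\ref{eq_pointwise}) is a finite sum of norms of polynomials in $\theta$ of degree at most five, with values in Hilbert spaces. If the signs are fully independent, Bonami's inequality (see \cite[Chapter 9]{O}) bounds its $L^p$-norm by $C p^{5/2} \rho^2$ for all $p \geq 2$. Hence, for $0 < \eps < 1/2$, the inequality $\Delta(\Theta) \leq C \rho^2 \log^{5/2}(1/\eps)$ holds with probability at least $1 - \eps$.

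\section{Lists of directions}
\label{sec5}

\begin{proof}[Proof of Corollary \ref{cor_list}]
Let $b$ be uniform in $\FF^3$. By Theorem \ref{thm_main}, it suffices to recall why the signs in (\ref{eq_list}) are $6$-wise independent. For a set $J$ of indices with $1 \leq \#J \leq 6$, let $P_k = \sum_{j \in J} x_j^k$. The product of the signs indexed by $J$ is $(-1)^{\mathrm{Tr}(b_1 P_1 + b_2 P_3 + b_3 P_5)}$. It has mean zero unless $P_1 = P_3 = P_5 = 0$. Since $P_{2k} = P_k^2$, in that case $P_1 = \cdots = P_6 = 0$. This contradicts the invertibility of the Vandermonde matrix, as the $x_j$ are distinct and non-zero. Thus $\sum_b \Delta(\theta^b)^2 \leq 8n^3 \cdot C/n^2$. The other assertions follow from Markov's inequality.
\end{proof}

For the lower bounds we use the characteristic function $\vphi_\theta(\omega) = \EE e^{i \omega \ip{X}{\theta}}$.

\begin{lemma}
For any random vector $X$ and any $\theta \in S^{n-1}$,
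\begin{equation}
\Big| \int_0^1 \omega (1 - \omega) \left( \vphi_\theta(\omega) - e^{-\omega^2/2} \right) d\omega \Big| \leq C \Delta(\theta).
\label{eq_test}
\end{equation}
If $X$ is uniform in the cube $\{ x : \max_j |\ip{x}{u_j}| \leq \sqrt{3} \}$, where $u_1,\ldots,u_n$ is an orthonormal basis, then
\begin{equation}
\Delta(\theta) \geq c \sum_{j=1}^n \ip{\theta}{u_j}^4.
\label{eq_cube}
\end{equation}
\label{lem_test}
\end{lemma}

\begin{proof}
The function $f(y) = \int_0^1 \omega(1-\omega) e^{i\omega y} d\omega$ satisfies $|f'(y)| \leq C/(1+y^2)$, by two integrations by parts. The integral in (\ref{eq_test}) is the difference of the expectations of $f$ under the law of $\ip{X}{\theta}$ and under the Gaussian law. Its modulus is at most $\Delta(\theta) \int |f'|$. For the cube, use the inequality
\[ 0 < \frac{\sin (\sqrt{3} x)}{\sqrt{3} x} \leq e^{-x^2/2 - x^4/20} \qquad (|x| \leq 1). \]
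It shows that $e^{-\omega^2/2} - \vphi_\theta(\omega) \geq c \omega^4 \sum_j \ip{\theta}{u_j}^4$ for $0 \leq \omega \leq 1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_lower}(i)]
Let $k = \lceil N^{1/3} \rceil$. We choose orthonormal vectors $u_1,u_2,\ldots$ one at a time. If some $\theta_i$ has distance at least $1/2$ from the span of the vectors chosen so far, we add its normalized component orthogonal to that span. We stop when there is no such $\theta_i$, or after $k$ steps. Complete the vectors to an orthonormal basis and take the corresponding cube.

If $k$ steps were made, then (\ref{eq_cube}) gives $\Delta(\theta_i) \geq c$ for $k$ different indices, and $k/N \geq N^{-2/3}$. Otherwise, every $\theta_i$ has at least $3/4$ of its squared length on fewer than $k$ basis vectors, and (\ref{eq_cube}) gives $\Delta(\theta_i) \geq c/k$ for all $i$. In both cases (\ref{eq_cube}) also gives $\Delta(\theta_i) \geq c/n$ for all $i$.
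\end{proof}

For part (ii) we construct a random vector with two blocks, in which the first block controls the covariance of the second. We need the following inequality from Tropp \cite{T}. If $B_i$ are $d_1 \times d_2$ matrices, $\eps_i$ are independent uniform signs, and both $\sum_i B_i B_i^T$ and $\sum_i B_i^T B_i$ have operator norm at most $\sigma^2$, then
\begin{equation}
\PP \Big( \Big\| \sum_i \eps_i B_i \Big\|_{\op} \geq r \Big) \leq (d_1 + d_2) e^{-r^2/(2\sigma^2)} \qquad (r \geq 0).
\label{eq_tropp}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm_lower}(ii)]
We may assume that $n \leq N$, by working in the span of the $\theta_i$ and taking an independent Gaussian vector in its orthogonal complement. If $N$ is bounded by a universal constant, the claim then follows from (\ref{eq_cube}). So let $N$ be large, and let $k = \lceil N^{1/3} \rceil$.

If $n \leq k+1$, put $V = \RR^n$. Otherwise let $V$ be spanned by $k$ orthonormal eigenvectors of $\sum_i \theta_i \otimes \theta_i$ with the largest eigenvalues. This operator has trace $N$, so its norm on $V^\perp$ is at most $N/k$. Suppose that at least half of the $\theta_i$ have at least half of their squared length in $V$. Then, by (\ref{eq_cube}), a cube whose axes include a basis of $V$ has $\Delta(\theta_i) \geq c/k$ for these indices, and we are done.

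In the remaining case $\dim V^\perp \geq 2$. Split $V^\perp = H_1 \oplus H_2$ into orthogonal subspaces whose dimensions differ by at most one, and let $u_i \in H_1$ and $z_i \in H_2$ be the projections of $\theta_i$. A uniformly random splitting shows that this can be done so that $|u_i|, |z_i| \geq c$ for all $i$ in a set $J$ with $\#J \geq cN$. Both $\sum_i u_i \otimes u_i$ and $\sum_i z_i \otimes z_i$ have norm at most $N/k$. For $x \in H_1$ define an operator on $H_2$ by
\[ M(x) = \delta \sum_{i=1}^N \eps_i \ip{x}{u_i} \, z_i \otimes z_i, \qquad \delta = \frac{c_1}{\log N} \sqrt{\frac{k}{N}}, \]
where $c_1 > 0$ is a small universal constant. Let $\Gamma$ be a standard Gaussian vector in $H_1$, and let $\mathcal{K} = \{ x \in H_1 : \|M(x)\|_{\op} \leq 1/2 \}$. We claim that the signs $\eps_i$ can be chosen so that:
\begin{enumerate}
\item[(a)] $\|M(x)\|_{\HS} \leq |x|/2$ for all $x \in H_1$,
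\item[(b)] $\PP(\Gamma \notin \mathcal{K}) \leq N^{-10}$,
\item[(c)] $|\ip{M(u_i) z_i}{z_i}| \geq c \delta$ for at least a quarter of the indices $i \in J$.
\end{enumerate}
Take the signs at random. For (a), apply (\ref{eq_tropp}) to the linear maps $x \mapsto \ip{x}{u_i} z_i \otimes z_i$. We may take $\sigma^2 = N/k$, since $\sum_i \ip{S z_i}{z_i}^2 \leq \sum_i |S z_i|^2 \leq (N/k) \|S\|_{\HS}^2$ for every operator $S$. So (a) fails with probability at most $1/N$. For (b), note that $\max_i |\ip{\Gamma}{u_i}| \leq C \sqrt{\log N}$ with probability at least $1 - N^{-20}$. Given such a $\Gamma$, inequality (\ref{eq_tropp}) with $\sigma^2 = C (N/k) \log N$ shows that $\Gamma \in \mathcal{K}$ with probability at least $1 - N^{-20}$. By Markov's inequality, (b) fails with probability at most $2N^{-10}$. For (c), reversing the single sign $\eps_i$ shows that $|\ip{M(u_i) z_i}{z_i}| \geq \delta |u_i|^2 |z_i|^4$ with probability at least $1/2$. So (c) holds with probability at least $1/3$, and the claim follows.

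Fix such signs. Let $U$ have the law of $\Gamma$ conditioned on $\mathcal{K}$. Given $U$, let $Z$ be a centered Gaussian vector in $H_2$ with covariance $I + M(U)$. The density of $(U,Z)$ on the convex set $\mathcal{K} \times H_2$ is proportional to $e^{-\psi}$, where
\[ 2 \psi(x,z) = |x|^2 + \log \det (I + M(x)) + \ip{(I + M(x))^{-1} z}{z}. \]
The last term is jointly convex. The second derivative of the middle term in a direction $x'$ is at least $-4 \|M(x')\|_{\HS}^2 \geq -|x'|^2$, by (a). Hence $\psi$ is convex.

Let $X_0$ be the sum of $U$, $Z$ and an independent standard Gaussian vector in $V$. It is log-concave. Since $\mathcal{K} = -\mathcal{K}$, we have $\EE U = 0$, so $X_0$ is centered and $\Cov(Z) = I$. The three blocks are uncorrelated, and $\|\Cov(U) - I\|_{\op} \leq C N^{-5}$ by (b). Therefore $X = \Cov(X_0)^{-1/2} X_0$ is isotropic and log-concave, and for $0 \leq \omega \leq 1$ the characteristic functions of $\ip{X}{\theta_i}$ and $\ip{X_0}{\theta_i}$ differ by $O(N^{-5})$.

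Define $g_i \in H_1$ by $\ip{g_i}{x} = \ip{M(x) z_i}{z_i}$, so that $|g_i| \leq 1/2$ by (a). We integrate out the Gaussian blocks, and then replace $U$ by $\Gamma$ using (b) and the Cauchy-Schwarz inequality. For $0 \leq \omega \leq 1$ and any index $j$ this gives
\begin{align*}
\vphi_{\theta_j}(\omega) & = e^{-\omega^2 (1 - |u_j|^2)/2} \, \EE \exp \left( i \omega \ip{\Gamma}{u_j} - \tfrac12 \omega^2 \ip{\Gamma}{g_j} \right) + O(N^{-5}) \\
& = \exp \left( -\tfrac12 \omega^2 + \tfrac18 \omega^4 |g_j|^2 - \tfrac{i}{2} \omega^3 \ip{g_j}{u_j} \right) + O(N^{-5}).
\end{align*}
The imaginary part of the exponential has constant sign on $(0,1]$, and modulus at least $c \omega^3 |\ip{g_j}{u_j}|$. By (\ref{eq_test}),
\[ \Delta(\theta_j) \geq c |\ip{M(u_j) z_j}{z_j}| - C N^{-5}. \]
According to (c), this is at least $c\delta \geq c N^{-1/3} / \log N$ for at least $cN$ indices $j$.
\end{proof}

\end{document}
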